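# Control energy, number of inputs, and effective multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant factor, how many inputs a stable discrete-time linear system needs in order to be controlled with a prescribed energy, once that energy exceeds a polynomial threshold. Neither normality nor diagonalizability is assumed. The answer is a quantitative version of the geometric multiplicity in the Popov-Belevitch-Hautus test, and random inputs attain it. The same argument gives the exact growth exponent of the optimal energy for a broad class of directed networks. We also show that, for every matrix and every horizon, polynomial approximation determines the best achievable Gramian spectrum, up to a factor of three in the index and a polynomial factor in the value.

## 1. Introduction

This paper concerns the system
$$x(t+1)=Ax(t)+Bu(t), \tag{1}$$
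with $A\in\mathbb C^{n\times n}$ and $B\in\mathbb C^{n\times k}$. We regard $A$ as given and $B$ as a design choice subject to $\|B\|\le 1$. We ask how many inputs are needed to steer Eq. (1) with a given amount of energy.

With no limit on the energy, the answer is classical. By the Popov-Belevitch-Hautus (PBH) test, it is the largest geometric multiplicity of an eigenvalue of $A$, which equals one for almost every matrix. This is of little use for large systems, where the energy often grows exponentially in $n/k$ [2, 3].

To state the question precisely, let
$$W(t):=\sum_{j=0}^t A^jBB^*(A^*)^j$$
be the controllability Gramian. The worst-case energy for reaching a unit vector from the origin in $t+1$ steps is $1/\lambda_{\min}(W(t))$. We define
$$\mathcal E_k(A,t):=\inf_{B\in\mathbb C^{n\times k},\ \|B\|\le1}\frac1{\lambda_{\min}(W(t))},\qquad k(A,E,t):=\min\{k:\mathcal E_k(A,t)\le E\}.$$
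For $t=\infty$ we use the limit of $\lambda_{\min}(W(t))$.

Our starting point is a theorem of Olshevsky [1]. If $VAV^{-1}$ is diagonal with entries in a set $\mathcal X$ of positive logarithmic capacity, then at time $t_{\min}=\lceil n/k\rceil-1$,
$$\lambda_{\min}(W(t_{\min}))\le \operatorname{cond}^2(V)\,\|B\|_F^2\,\big((1+o(1))\operatorname{cap}(\mathcal X)\big)^{2t_{\min}}.$$
He observed that the shift matrix rules out any bound in terms of eigenvalues alone. He also asked what happens at longer horizons, and how clustering and energy are related in general. For directed networks, $\operatorname{cond}(V)$ is often exponentially large or infinite, and the bound is then empty. It also gives no way of recognizing a system that is easy to control. We identify the form of clustering that governs the energy without any assumption on eigenvectors, and we prove bounds in both directions.

### 1.1. Related work

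Lower bounds on energy from clustered eigenvalues go back to Pasqualetti, Zampieri and Bullo [2]; see [4] for a survey. Baggio and Zampieri [5] computed exponential growth rates for classes of single-input networks. Optimal input matrices were studied for symmetric $A$ in [6]. Trélat and Zuazua [7] treat every rank for a fixed matrix, with sharp asymptotics as the horizon shrinks to zero.

In numerical analysis, rational approximation gives upper bounds on the eigenvalues of Gramians [8, 9]. Mullhaupt and Riedel [10] proved exponential ill-conditioning by passing to input-normal form, and our lower bound on the energy is in that spirit. For non-normal matrices, the usual estimates can be far from the truth [11]. In the opposite direction, lower bounds on the smallest singular value of a random block Krylov matrix are known for symmetric matrices, in terms of the minimal eigenvalue gap [12, 13]. We know of no earlier matching bounds for general $A$.

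We borrow three ideas. Our invariant is built from the singular values of the Sz.-Nagy–Foias characteristic function [14]. Lemma 5 is a quantitative form of an observation of Flanders [15]: if $X$ has maximal rank in a linear space of matrices, then every member of the space maps $\ker X$ into the range of $X$. Step 4 of Proposition 6 adapts the $\bar\partial$ approach to the corona theorem [16].

### 1.2. Our results

There are two main results. The first says that, for stable $A$ and long horizons, $k(A,E,t)$ is within a constant factor of an *effective multiplicity* $m(A,E)$. This number is defined by one Lyapunov equation and a maximization over one complex variable. For normal $A$ it is
$$\sup_{|z|<1}\ \sum_{j=1}^n\min\left\{1,\ \frac{2}{\log E}\log\left|\frac{1-\bar z\lambda_j}{\lambda_j-z}\right|\right\},$$
a weighted count of the eigenvalues near $z$. The result holds at every horizon when the powers of $A$ are bounded, as they are for all consensus networks. A refinement gives the leading constant in $\log\mathcal E_k$.

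The second result applies to every matrix, stable or not, at every horizon. It shows that the polynomial approximation method of [1], suitably formulated, gives a nearly exact count of the directions that can be reached with a given energy.

Here are three consequences of the first result, all at $t=\infty$.

- Let $A$ have i.i.d. entries $\pm g/\sqrt n$ with fair signs, where $0<g<1$. If $\log n\ll k\ll n/\log n$, then almost surely
$$\mathcal E_k=(e/g^2)^{(1+o(1))n/k}. \tag{2}$$

- Let $A$ be a banded Toeplitz matrix whose symbol $a$ is nonconstant and satisfies $|a|<1$ on the unit circle. If $1\ll k\ll n/\log n$, then
$$\frac kn\log\mathcal E_k\to 2\sup_{|z|<1}\int_0^{2\pi}\log\left|\frac{1-\bar z\,a(e^{i\theta})}{z-a(e^{i\theta})}\right|\frac{d\theta}{2\pi}. \tag{3}$$
What matters is the curve traced by $a$, which may be far from the eigenvalues.

- Let $A$ be a directed path on $n=2L+1$ nodes whose first $L$ edges have weight $2$ and whose last $L$ edges have weight $1/2$. Then
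$$\mathcal E_1(A)\le1,\qquad \mathcal E_k(A^\top)\ge 2^{n/k}/(8n). \tag{4}$$
The two matrices have the same pseudospectra, so pseudospectra cannot determine the energy either.

### 1.3. Organization of this paper

Section 1.4 fixes notation. Section 2 proves the first result and derives Eqs. (2)–(4). Section 3 proves the second. Section 4 lists what remains open.

### 1.4. Notation and background

Norms are Euclidean or operator norms, and $\|\cdot\|_F$ is the Frobenius norm. We identify $\ell^2$ sequences with power series in the Hardy space $H^2$. A *random input matrix* is $B=G/\sqrt{2nk}$, where $G$ has independent entries uniform on $[-1,1]$. It is real and satisfies $\|B\|_F^2\le1/2$.

We call $A$ *stable* if its spectral radius $\rho$ is less than one. In that case we write $W=W(\infty)$ and $\mathcal E_k(A)=\mathcal E_k(A,\infty)$, and we set
$$\beta:=\frac{2n}{1-\rho},\qquad P:=\sum_{j\ge0}A^j(A^*)^j,\qquad D:=P^{-1/2},\qquad T:=DAD^{-1}.$$
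Thus $P\succeq I$ is the Gramian under full actuation, and $TT^*+D^2=I$.

For $|z|<1$ and stable $Y$, let $b_z(Y):=(Y-z)(I-\bar zY)^{-1}$. Expanding both sides shows that, for every $Q$,
$$Q-b_z(Y)Qb_z(Y)^*=(1-|z|^2)(I-\bar zY)^{-1}(Q-YQY^*)(I-zY^*)^{-1}. \tag{5}$$
In particular, $I-b_z(T)b_z(T)^*=D_zD_z^*$, where $D_z:=\sqrt{1-|z|^2}\,(I-\bar zT)^{-1}D$.

Let $s_1(z)\le\dots\le s_n(z)\le1$ be the singular values of $b_z(T)$. For $E>1$ the effective multiplicity is
$$m(A,E):=\sup_{|z|<1}\sum_{j=1}^n\min\left\{1,\frac{\log(1/s_j(z)^2)}{\log E}\right\}.$$
For fixed $z$, the sum tends to $\dim\ker(z-A)$ as $E\to\infty$. Taking $z$ to be an eigenvalue shows that $m(A,E)\ge1$. If $A$ is normal then $T=A$, which gives the formula of Section 1.2. We also set
$$\Phi_r:=\sup_{|z|<1}\sum_{j>r}\log\frac1{s_j(z)},\qquad \tau_r:=\inf_{|z|<1}s_{r+1}(z),$$
so that
$$m(A,E)\le r+2\Phi_r/\log E. \tag{6}$$

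Finally, for $r<n$ let $\pi_r(Y)=\|\wedge^{n-r}Y\|$ be the product of all but the $r$ smallest singular values of $Y$. It is submultiplicative. The product $\pi_r(V)\pi_r(V^{-1})$ is the ratio of the products of the $r$ largest and the $r$ smallest singular values of $V$. Hence
$$\pi_r(V^{-1}YV)\le\operatorname{cond}(V)^r\,\pi_r(Y). \tag{7}$$

## 2. The number of inputs and effective multiplicity

Our first main result is a quantitative PBH theorem.

**Theorem 1.** *There is an absolute constant $C$ with the following properties.*

*(i) Let $A$ be stable, $2\beta\le t\le\infty$ and $E\ge\beta^C$. With $m=m(A,E)$,*
$$m/3\le k(A,E,t)\le\lceil 8m\rceil .$$

*(ii) Let $\sup_{j\ge0}\|A^j\|\le K$, $1\le t<\infty$ and $E\ge(2ntK)^C$. With $m=m(E^{-1/t}A,E)$,*
$$m/5\le k(A,E,t)\le\lceil 8m\rceil .$$

*In both cases, if $\lceil 8m\rceil\le n$, a random input matrix with $\lceil 8m\rceil$ columns achieves energy at most $E$ with probability at least $1-1/n$.*

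The next theorem estimates the energy for a fixed number of inputs.

**Theorem 2.** *Let $A$ be stable, $1\le r\le k/3$ and $k\le n$. Then*
$$\frac{2\Phi_k}{k}-\log\beta\ \le\ \log\mathcal E_k(A)\ \le\ \frac{2\Phi_r}{k-r}+6\log\frac1{\tau_r}+66\log\beta .$$
*A random input matrix attains the upper bound with probability at least $1-1/n$.*

Note that $\Phi_k\ge\Phi_r-k\log(1/\tau_r)$. Therefore
$$\log\mathcal E_k(A)=(2+o(1))\,\Phi_r/k$$
whenever $r=o(k)$ and $\log(\beta/\tau_r)=o(\Phi_r/k)$. We have not tried to optimize the other constants.

At $t=\infty$, stability is no real restriction. Let the orthonormal columns of $U$ span the stable subspace of $A^*$, and suppose that $(A,B)$ is controllable. By compactness, $\lim_t\lambda_{\min}(W(t))$ is the minimum of $\sum_j\|B^*(A^*)^jy\|^2$ over unit vectors $y$. By controllability, this sum is finite only for $y$ in the range of $U$. Once $k$ reaches the largest geometric multiplicity of $A$, controllable $B$ are dense, and so $\mathcal E_k(A,\infty)=\mathcal E_k(U^*AU,\infty)$. For smaller $k$ the energy is infinite.

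The lower bounds will come from a short similarity argument. The work lies in showing that $k$ inputs can share the burden equally at all points $z$ at once. For this we study input signals that have no effect on the final state. A determinant estimate shows that, for each $z$, some such signal has a component $f$ with $f(z)$ not too small. For random $B$, every state $f(T)x$ turns out to be cheap to reach. Together, these facts bound the cost of each vector that is an eigenvector modulo the inputs. The Cauchy–Green formula then writes every state as an average of such vectors, and this replaces diagonalization.

We need three lemmas. The first uses the operator Poisson kernel, much as in [17].

**Lemma 3.** *Let $S$ be an $n\times n$ contraction with spectral radius $\rho<1$, and let $\beta=2n/(1-\rho)$. Then*
$$\sum_{j\ge0}S^j(S^*)^j\preceq\beta I,\qquad \sum_{j\ge0}(S^*)^jS^j\preceq\beta I,\qquad \|S^j\|^2\le\frac{\beta}{j+1},$$
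*and $\|(I-zS)^{-1}\|\le8\beta$ for $|z|\le1$.*

*Proof.* For $|\zeta|=1$ put
$$H(\zeta)=(I-\zeta S)^{-1}+(I-\bar\zeta S^*)^{-1}-I=(I-\zeta S)^{-1}(I-SS^*)(I-\bar\zeta S^*)^{-1}\succeq0 .$$
Its trace is at most $n(1+\rho)/(1-\rho)\le\beta$, so $H^2\preceq\beta H$. Averaging over the circle gives
$$I+\sum_{j\ge1}\big(S^j(S^*)^j+(S^*)^jS^j\big)\preceq\beta I,$$
which proves the first two claims. The third follows because $S^j(S^*)^j$ is nonincreasing in $j$. It gives $\|S^{j_0}\|\le1/2$ for some $j_0\le4\beta$, whence $\sum_j\|S^j\|\le8\beta$. ∎

**Lemma 4.** *Let $A$ be stable. If $B$ has $k$ columns, $\|B\|\le1$ and $W\succeq I/E$, then $2\Phi_k\le k\log(\beta E)$. Moreover, $W(t)\succeq W/2$ for $t\ge2\beta$.*

*Proof.* Since $W-AWA^*=BB^*$, the matrix $S=W^{-1/2}AW^{1/2}$ is a contraction and $I-SS^*$ has rank at most $k$. By Lemma 3,
$$W\preceq P\preceq E\sum_jA^jW(A^*)^j\preceq\beta E\,W .$$
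In particular $\beta E\ge1$, so for the first claim we may assume $k<n$. The matrix $V=DW^{1/2}$ satisfies $\operatorname{cond}(V)^2\le\beta E$ and $S=V^{-1}TV$.

By Eq. (5), $b_z(S)$ is a contraction with at least $n-k$ singular values equal to one. Eq. (7) now gives
$$1=\pi_k(b_z(S))\le(\beta E)^{k/2}\prod_{j>k}s_j(z),$$
which is the first claim. For the second, $W-W(t)=A^{t+1}W(A^*)^{t+1}\preceq\frac{\beta}{t+2}W$ by Lemma 3. ∎

**Lemma 5.** *Let $k\le n$, and let $X(G)=X_0+\sum_{i,l}G_{il}Y_{il}$ be an affine family of bounded operators from a Hilbert space to $\mathbb C^n$, indexed by $G\in\mathbb R^{n\times k}$. Suppose that $M=XX^*$ is invertible for every $G$. Let $\Pi$ be the orthogonal projection onto $\ker X$. If the entries of $G$ are independent and uniform on $[-1,1]$, then with probability at least $1-1/(2n)$,*
$$\|M^{-1/2}Y_{il}\Pi\|\le16n^6\quad\text{for all }i,l .$$

*Proof.* Fix $i,l$ and all entries other than $\xi=G_{il}$, and write $Y=Y_{il}$. The function $q(\xi)=\det M(\xi)$ is a nonzero polynomial of degree at most $2n$. Let $d=1/(4n^4)$. With probability at least $1-2nd$, the sampled value $\xi_0$ is at distance at least $d$ from every complex zero of $q$. In that event,
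$$q(\xi)\le\Big(1+\frac1{2n}\Big)^{2n}q(\xi_0)\le e\,q(\xi_0)\qquad\text{for real }\xi\text{ with }|\xi-\xi_0|\le \frac d{2n} .$$

Put $x_a(\xi)=X(\xi)^*M(\xi_0)^{-1/2}e_a$ and $p(\xi)=x_1(\xi)\wedge\dots\wedge x_n(\xi)$. Then $p$ is a vector-valued polynomial of degree at most $n$, and $\|p(\xi)\|^2=q(\xi)/q(\xi_0)$. Bernstein's inequality at the midpoint of the interval above, applied to real linear functionals of $p$, gives
$$\|p'(\xi_0)\|\le2\sqrt e\,n^2/d\le16n^6 .$$

At $\xi_0$ the vectors $x_a$ form an orthonormal basis of $(\ker X)^\perp$. Hence $p'(\xi_0)$ is a multiple of $p(\xi_0)$ plus the $n$ terms $x_1\wedge\dots\wedge\Pi x_a'\wedge\dots\wedge x_n$. All these vectors are mutually orthogonal, so
$$\|p'(\xi_0)\|^2\ge\sum_a\|\Pi x_a'\|^2=\|\Pi Y^*M^{-1/2}\|_F^2 .$$
A union bound over the $nk\le n^2$ entries finishes the proof. ∎

Both upper bounds will follow from the next statement.

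**Proposition 6.** *Let $A$ be stable, $1\le r\le k/3$, $k\le n$, $E\ge2$ and $m=m(A,E)$. If*
$$E^{1-m/k}\,\tau_r^4\ge\beta^{44},$$
*then a random input matrix satisfies $W\succeq(2/E)P$ with probability at least $1-1/n$.*

*Proof.* Write $\epsilon=1/E$, $\delta=\epsilon^{m/(2k)}$ and $\tau=\tau_r$. We add weak auxiliary inputs at every coordinate, and remove them at the end. Let $F=[DB,\ \sqrt\epsilon D]$. For a square-summable sequence $w_j=(u_j,v_j)\in\mathbb C^k\times\mathbb C^n$, let $Xw=\sum_{j\ge0}T^jFw_j$. Then
$$M:=XX^*=DWD+\epsilon I\preceq I,\qquad M-TMT^*=FF^* .$$
Put $\|x\|_M=\|M^{-1/2}x\|$, so that $\|Xw\|_M\le\|w\|$. It suffices to prove that $\|x\|_M^2\le\|x\|^2/(3\epsilon)$ for all $x$, because this gives $M\succeq3\epsilon I$ and hence $DWD\succeq2\epsilon I$.

A *null function* is a function $f(\zeta)=\sum_j(a^*u_j)\zeta^j$, where $a\in\mathbb C^k$ and $w=(u_j,v_j)_j\in\ker X$ are unit vectors. Note that $\|f\|_{H^2}\le1$.

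*Step 1: for each $|z|<1$, some null function satisfies $\sqrt{1-|z|^2}\,|f(z)|\ge\delta$.*

For a unit vector $a$, let $w^a$ be the unit sequence $w^a_j=(\sqrt{1-|z|^2}\,\bar z^ja,\ 0)$. Then $Xw^a=D_zBa$. The projection onto $\ker X$ is $\Pi=I-X^*M^{-1}X$, so
$$\|\Pi w^a\|^2=a^*\Gamma a,\qquad \Gamma:=I_k-B^*D_z^*M^{-1}D_zB .$$
By Eq. (5),
$$\det\Gamma=\frac{\det(M-D_zBB^*D_z^*)}{\det M}=\frac{\det\big(b_z(T)Mb_z(T)^*+\epsilon D_zD_z^*\big)}{\det M}.$$

For $Q\succeq0$ and invertible $Y$,
$$\frac{\det(YMY^*+Q)}{\det M}=|\det Y|^2\det\big(I+Q^{1/2}Y^{-*}M^{-1}Y^{-1}Q^{1/2}\big)$$
is nonincreasing in $M$. By continuity, the left side is also nonincreasing in $M$ for singular $Y$. Since $M\preceq I$, we obtain
$$\det\Gamma\ge\prod_j\big(s_j^2+\epsilon(1-s_j^2)\big)\ge\prod_j\max\{s_j^2,\epsilon\}\ge\epsilon^m,\qquad s_j=s_j(z).$$
So $a^*\Gamma a\ge\delta^2$ for some unit $a$. Take $w=\Pi w^a/\|\Pi w^a\|$. The corresponding null function has $\sqrt{1-|z|^2}\,f(z)=\langle w,w^a\rangle=\|\Pi w^a\|\ge\delta$.

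*Step 2: with probability at least $1-1/(2n)$, every null function satisfies*
$$\|f(T)x\|_M\le\beta^9\|x\|\quad\text{for all }x. \tag{8}$$

We apply Lemma 5, with $Y_{il}w=(2nk)^{-1/2}\sum_j(u_j)_l\,T^jDe_i$. On the event of that lemma, the vector $y_i:=f(T)De_i=\sqrt{2nk}\sum_l\bar a_lY_{il}w$ satisfies $\|y_i\|_M\le23n^{15/2}$.

Any $x$ can be written as $\sum_jT^jD\alpha_j$ with $\alpha_j=D(T^*)^jx$, and then $\sum_j\|\alpha_j\|^2=\|x\|^2$. Thus $f(T)x=\sum_{i,j}(\alpha_j)_i\,T^jy_i$. By Cauchy–Schwarz and Lemma 3, applied to the contraction $M^{-1/2}TM^{1/2}$,
$$\|f(T)x\|_M\le\|x\|\Big(\sum_{i,j}\|T^jy_i\|_M^2\Big)^{1/2}\le23n^8\sqrt\beta\,\|x\| .$$
Since $n\le\beta/2$, this gives Eq. (8). We work on this event in Steps 3 and 4.

*Step 3: if $|z|<1$ and $(z-T)y+Fp=0$, then*
$$\|y\|_M\le\frac{2\beta^9}{\delta\sqrt{1-|z|}}\,\|(y,p)\| . \tag{9}$$

Take $f$ from Step 1, and let $g(\zeta)=(f(\zeta)-f(z))/(\zeta-z)=\sum_jg_j\zeta^j$. The function $g$ is the sum over $i\ge0$ of $z^i$ times the $(i+1)$st backward shift of $f$. Hence $\|g\|_{H^2}\le1/(1-|z|)$. Now
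$$f(z)y=f(T)y-g(T)Fp,\qquad g(T)Fp=X\big((g_jp)_j\big).$$
It follows from Eq. (8) that
$$|f(z)|\,\|y\|_M\le\beta^9\|y\|+\frac{\|p\|}{1-|z|}.$$
Eq. (9) follows because $|f(z)|\ge\delta/\sqrt{2(1-|z|)}$.

*Step 4: every state is an average of the vectors in Step 3, up to a cheap remainder.*

Let $\Lambda(z)=[z-T,\ F]$. The matrix $H=\Lambda\Lambda^*\succeq\epsilon D^2$ is invertible for every $z$. Put $h(z)=\|H(z)^{-1}\|$, and write the pseudoinverse as
$$\Lambda^+=\Lambda^*H^{-1}=\begin{pmatrix}R(z)\\ L(z)\end{pmatrix}.$$
Since $\Lambda$ is holomorphic,
$$\bar\partial\Lambda^+=(I-\Lambda^+\Lambda)\begin{pmatrix}I\\0\end{pmatrix}H^{-1}.$$
So $(\bar\partial\Lambda^+)x$ lies in $\ker\Lambda(z)$ and has norm at most $h(z)\|x\|$. Thus Eq. (9) applies to its first block $y=(\bar\partial R)x$.

On the unit circle, $\Lambda\Lambda^+=I$ gives $(z-T)^{-1}=R+(z-T)^{-1}FL$. We integrate around the circle and apply the Cauchy–Green formula to $R$:
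$$x=\frac1\pi\int_{|z|<1}(\bar\partial R)x\,d^2z+\sum_{j\ge0}T^jF\ell_j .$$
Here $d^2z$ is area measure, and $\ell_j$ is the $j$th Fourier coefficient of $L(z)x$.

The vector $\Lambda^+x$ is the least-norm solution of $\Lambda\eta=x$, so $\|L(z)x\|\le\|(z-T)^{-1}x\|$ on the circle. By Parseval's identity and Lemma 3,
$$\sum_j\|\ell_j\|^2\le\sum_j\|T^jx\|^2\le\beta\|x\|^2 .$$
Altogether,
$$\|x\|_M\le\Big(\sqrt\beta+\frac{2\beta^9}{\delta}J\Big)\|x\|,\qquad J:=\frac1\pi\int_{|z|<1}\frac{h(z)}{\sqrt{1-|z|}}\,d^2z. \tag{10}$$

*Step 5: $\mathbb E\,h(z)\le96\beta^8/\tau^2$ for each $|z|<1$.*

Let $Z=b_z(T)b_z(T)^*+D_zBB^*D_z^*$. Then $H\succeq(I-\bar zT)Z(I-\bar zT)^*$, so $h(z)\le64\beta^2\|Z^{-1}\|$ by Lemma 3.

With $\Sigma=\operatorname{diag}(s_j(z))$, there are nonrandom unitary matrices $U,V$ such that $b_z(T)b_z(T)^*=U\Sigma^2U^*$ and $D_z=U(I-\Sigma^2)^{1/2}V^*$. Let $V_1$ consist of the first $r$ columns of $V$, and let $\sigma\le1$ be the smallest singular value of $B^*V_1$. For a unit vector $y=(y_1,y_2)\in\mathbb C^r\times\mathbb C^{n-r}$, put
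$$\alpha^2=y^*U^*ZUy=\|\Sigma y\|^2+\|B^*V(I-\Sigma^2)^{1/2}y\|^2 .$$
Then $\|y_2\|\le\alpha/\tau$. Since $1-\sqrt{1-s^2}\le s$, we also have $\|B^*Vy\|\le2\alpha$. It follows that $\sigma\|y_1\|\le3\alpha/\tau$, and so $1\le4\alpha/(\sigma\tau)$. Hence $\|Z^{-1}\|\le16/(\sigma\tau)^2$.

As $k\ge3r$, the matrix $V_1^*G$ contains three independent $r\times r$ blocks. In one such block, the distance from a column to the span of the others is at least $|\nu^*\gamma|$. Here $\gamma$ is the corresponding column of $G$, and $\nu\in\mathbb C^n$ is a unit vector independent of $\gamma$. Some coordinate of $\nu$ has modulus at least $n^{-1/2}$, so $\Pr(|\nu^*\gamma|\le s)\le s\sqrt n$.

The smallest singular value of the block is at least $r^{-1/2}$ times the least of these distances. It is therefore at most $s$ with probability at most $n^2s$. Using all three blocks,
$$\Pr\big(\sqrt{2nk}\,\sigma\le s\big)\le(n^2s)^3 .$$
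This gives $\mathbb E\,\sigma^{-2}\le2nk\cdot3n^4\le6n^6$, and the claim of Step 5 follows from $n\le\beta/2$.

We now combine the estimates. Since $\frac1\pi\int_{|z|<1}(1-|z|)^{-1/2}d^2z=8/3$, we have $\mathbb EJ\le256\beta^8/\tau^2$. By Markov's inequality, $J\le256\beta^9/\tau^2$ with probability at least $1-1/(2n)$. By Eq. (10), with probability at least $1-1/n$,
$$\|x\|_M^2\le513^2\beta^{36}\delta^{-2}\tau^{-4}\|x\|^2\quad\text{for all }x .$$
We have $\beta\ge2n\ge6$ and $3\cdot513^2\le6^8$. So the hypothesis $E\delta^2\tau^4\ge\beta^{44}$ makes the right side at most $E\|x\|^2/3$. ∎

*Proof of Theorem 1.* (i) Suppose that $k$ inputs achieve energy $E\ge\beta$ at horizon $t$. Then $W\succeq W(t)\succeq I/E$. Lemma 4 and Eq. (6) give $m\le3k$.

For the upper bound, let $k=\lceil8m\rceil$. If $k>n$, the choice $B=I$ suffices. Otherwise put $r=\lfloor k/3\rfloor\ge2$, so that $r+1>8m/3$. If $s_{r+1}(z)^2=E^{-\theta}$, the definition of $m$ gives $(r+1)\min\{1,\theta\}\le m$, and hence $\theta\le3/8$. Therefore
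$$E^{1-m/k}\tau_r^4\ge E^{1-1/8-3/4}=E^{1/8}.$$
For $E\ge\beta^{352}$, Proposition 6 gives $W\succeq2I/E$ with probability at least $1-1/n$. Lemma 4 then gives $W(t)\succeq I/E$.

(ii) Let $\gamma=E^{-1/t}\le e^{-1/t}$, and let $W_\gamma$ be the infinite-horizon Gramian of $(\gamma A,B)$. Since $1-\gamma\ge1/(2t)$, the matrix $\gamma A$ is stable with $\beta\le4nt$.

If $W(t)\succeq I/E$, then $W_\gamma\succeq\gamma^{2t}W(t)\succeq E^{-3}I$. Lemma 4 and Eq. (6), applied to $\gamma A$, give $m\le5k$.

Conversely, if $\lceil8m\rceil\le n$, the proof of (i) shows that this many random inputs give $W_\gamma\succeq2I/E$. The terms of $W_\gamma$ with $j>t$ have total norm at most $2tK^2E^{-2}\le1/E$. Hence $W(t)\succeq I/E$. If $\lceil8m\rceil>n$, we again take $B=I$. ∎

*Proof of Theorem 2.* The lower bound is Lemma 4. For the upper bound we may assume $\tau_r>0$. Let $\log E$ be the stated right-hand side. By Eq. (6) and $1-r/k\ge2/3$,
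$$\Big(1-\frac mk\Big)\log E\ge\Big(1-\frac rk\Big)\log E-\frac{2\Phi_r}k\ge4\log\frac1{\tau_r}+44\log\beta .$$
Proposition 6 now applies. ∎

### 2.1. Some concrete estimates

We start with Eq. (4). An input at the first node of the path gives a diagonal Gramian with $W\succeq I$. For $A^\top$, the matrix $P$ is diagonal, and its entries increase along the first $L$ edges in the direction of flow. So $T$ is a weighted path with $L$ weights at most $1/2$, and $\Phi_k\ge(L+1-k)\log2$. Lemma 4, with $\beta=2n$, gives the claim.

For many large networks, Theorem 2 yields an exact exponent. It is the maximum of the Green potential of a measure $\mu$ that is defined through singular values, known as the Brown measure [18]. This measure need not be the limit of the eigenvalue distributions.

**Proposition 7.** *Let $A_n$ be stable $n\times n$ matrices for which $\|P\|$ is bounded. Let $\sigma_1(z)\le\dots\le\sigma_n(z)$ be the singular values of $z-A_n$. Assume the following.*

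*(a) There is a probability measure $\mu$ on the closed unit disk such that, for almost every $z\in\mathbb C$, the empirical distribution of the $\sigma_j(z)$ converges weakly to a law $\nu_z$ with $\int\log s\,d\nu_z(s)=\int\log|z-w|\,d\mu(w)$.*

*(b) There are constants $c,\alpha>0$ and integers $r_n\ge1$ such that $\sigma_j(z)\ge c(j/n)^\alpha$ for all $|z|\le1$ and $j>r_n$.*

*If $k/r_n\to\infty$ and $k\log n=o(n)$, then*
$$\frac kn\log\mathcal E_k(A_n)\to2\sup_{|z|<1}\int\log\left|\frac{1-\bar zw}{z-w}\right|d\mu(w),$$
*and random input matrices attain this rate with probability tending to one.*

*Proof.* Write $A=A_n$ and $r=r_n$. Since $\|T\|^2\le1-1/\|P\|$, we have $\beta=O(n)$. Also $I-\bar zA$ and its inverse are bounded uniformly for $|z|\le1$. Thus
$$b_z(T)=D(A-z)(I-\bar zA)^{-1}D^{-1}$$
differs from $A-z$ by bounded factors with bounded inverses. Hypothesis (b) then gives $\log(1/\tau_r)=O(\log n)$. Each such factor $V$ has $\pi_r(V)=|\det V|e^{O(r)}$, and so does its inverse. By submultiplicativity,
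$$\frac1n\sum_{j>r}\log\frac1{s_j(z)}=\frac1n\log|\det(I-\bar zA)|-\frac1n\sum_{j>r}\log\sigma_j(z)+O(r/n).$$

The first term on the right is uniformly Lipschitz in $z$. By (a), applied at $1/\bar z$, it converges almost everywhere to $\int\log|1-\bar zw|\,d\mu(w)$. Hence it converges uniformly.

For the second term, fix $\eta>0$. By (b), uniformly in $z$,
$$\Big|\frac1n\sum_{j>r}\log\sigma_j(z)-\frac1n\sum_{j=1}^n\log\max\{\sigma_j(z),\eta\}\Big|\le\alpha(\eta/c)^{1/\alpha}+o(1).$$
The truncated average is $1/\eta$-Lipschitz in $z$ and converges almost everywhere, so it converges uniformly. Letting $\eta\to0$ shows that $\frac1n\sum_{j>r}\log\sigma_j(z)$ converges uniformly to a continuous function. By (a), that function agrees almost everywhere with the subharmonic function $\int\log|z-w|\,d\mu(w)$, and therefore it agrees everywhere.

So $\Phi_r/n$ tends to the stated supremum, and Theorem 2 completes the proof. ∎

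**Toeplitz networks.** Let $a$ be a nonconstant Laurent polynomial with exponents in $[-d,d]$ and with $|a|<1$ on the unit circle. Its Toeplitz matrices satisfy $\|A_n\|\le\max|a|<1$, so $\|P\|$ is bounded. The matrix $A_n$ differs by rank at most $2d$ from a circulant, whose eigenvalues are the values of $a$ at the $n$th roots of unity. Interlacing gives (a), with $\mu$ the law of $a(e^{i\theta})$.

The polynomial $\zeta^d(a(\zeta)-z)$ has a nonzero coefficient that does not depend on $z$. Factoring it shows that, on the unit circle, $|a(\zeta)-z|\ge c\min\{1,x\}^{2d}$, where $x$ is the distance from $\zeta$ to the nearest root and $c$ does not depend on $z$. Only $O(1+nx)$ of the $n$th roots of unity lie within distance $x$ of a root. Interlacing now gives (b), with $\alpha=2d$ and bounded $r_n$. This proves Eq. (3).

**Random networks.** Let $A_n=gY_n/\sqrt n$ with $0<g<1$. Here $Y_n$ is the corner of an infinite array of i.i.d. real subgaussian variables with mean zero and variance one. Bai and Yin [19] proved that $\limsup_n\|(Y_n/\sqrt n)^j\|\le j+1$ almost surely for each $j$. Hence $\|P\|$ is bounded for large $n$. Hypothesis (a) holds almost surely with $\mu$ uniform on the disk of radius $g$; this is the Hermitized form of the circular law [18].

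For (b) we follow Tao and Vu [20]. Fix $z$ and $j$, and delete $\ell=\lfloor j/2\rfloor$ rows of $z-A_n$. By the Hanson–Wright inequality [21], a row of $Y_n$ is at distance at least $\sqrt\ell/2$ from a fixed complex subspace of codimension at least $\ell$, except with probability $2e^{-c\ell}$. Apply this to row $i$, with the subspace spanned by $e_i$ and the other remaining rows. Each remaining row of $z-A_n$ is then at distance at least $g\sqrt{\ell/n}/2$ from the span of the others.

The sum of the inverse squared singular values of the reduced matrix equals the sum of the inverse squares of these distances. At least $j-\ell$ of those singular values are at most $\sigma_j(z)$. Therefore $\sigma_j(z)\ge g\ell/(2n)$. A union bound over rows, over $j$, and over a net of mesh $n^{-2}$ in $z$ gives (b) almost surely for large $n$, with $r_n=O(\log n)$.

The Green potential of $\mu$ is largest at $z=0$, where it equals $\frac12+\log\frac1g$. This proves Eq. (2) for all such entry distributions.

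For Gaussian entries, an orthogonal change of basis moves the range of the random $B$ into the first $k$ coordinates without changing the law of $A_n$. In that case, any $k$ prescribed driver nodes attain the optimal rate (2) with probability tending to one.

## 3. The whole spectrum of the Gramian at every horizon

We now drop all assumptions on $A$ and consider every eigenvalue of $W(t)$. For $Y\succeq0$, let $\operatorname{rank}_\epsilon Y$ be the number of eigenvalues greater than $\epsilon$. Thus $\operatorname{rank}_\epsilon W(t)$ is the largest dimension of a subspace whose unit vectors can all be reached with energy below $1/\epsilon$.

Let $\mathcal P_t$ be the space of polynomials of degree at most $t$, with the $H^2$ norm. For stable $A$ we also allow $\mathcal P_\infty=H^2$. For a closed subspace $\mathcal V\subset\mathcal P_t$ with orthonormal basis $(p_j)$, put
$$P_{\mathcal V}:=\sum_jp_j(A)p_j(A)^*,\qquad \mathcal Z(\epsilon):=\min_{\mathcal V}\big\{k\operatorname{codim}\mathcal V+\operatorname{rank}_\epsilon P_{\mathcal V}\big\}.$$
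The matrix $P_{\mathcal V}$ does not depend on the basis.

**Theorem 8.** *Let $A$ be any $n\times n$ matrix, $k\le n$ and $\epsilon>0$. Let $t$ be any horizon, finite unless $A$ is stable. Every $B$ with $k$ columns and $\|B\|\le1$ satisfies*
$$\operatorname{rank}_\epsilon W(t)\le\mathcal Z(\epsilon).$$
*A random input matrix satisfies, with probability at least $1-1/(2n)$,*
$$\operatorname{rank}_\epsilon W(t)\ge\tfrac13\,\mathcal Z\big((2n)^{15}\epsilon\big).$$

The first inequality is an abstract form of the argument in [1]. Indeed, take $t=t_{\min}$, and let $\mathcal V$ be spanned by a monic polynomial $p$ of degree $t_{\min}$. Then $k\operatorname{codim}\mathcal V<n$, so $\lambda_{\min}(W(t_{\min}))\le\|p(A)\|^2$. The Chebyshev polynomial of $\mathcal X$ gives the capacity bound. The second inequality says that this method is optimal up to the stated losses, which depend on neither $A$ nor $t$.

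*Proof.* The sum $W(t)=\sum_jp_j(A)BB^*p_j(A)^*$ may be taken over any orthonormal basis of $\mathcal P_t$. Choose a basis adapted to $\mathcal V$. Then $W(t)$ is the sum of a matrix dominated by $P_{\mathcal V}$ and a matrix of rank at most $k\operatorname{codim}\mathcal V$. This proves the first inequality.

For the second, let $N=\operatorname{rank}_\epsilon W(t)$. Define $X_B:\mathcal P_t^k\to\mathbb C^n$ by $X_Bu=\sum_lu_l(A)Be_l$. We apply Lemma 5 to $X=[X_B,\ \sqrt\epsilon I]$, for which $M=W(t)+\epsilon I$. The compression of $\Pi$ to $\mathcal P_t^k$ is
$$\Pi_0=I-X_B^*M^{-1}X_B=\epsilon(X_B^*X_B+\epsilon I)^{-1}\succeq\tfrac12(I-Q),$$
where $Q$ is an orthogonal projection of rank $N$.

Let $J_lu=u_l$ and $R_ip=p(A)e_i$. The operator $Y_{il}$ acts as $(2nk)^{-1/2}R_iJ_l$ on $\mathcal P_t^k$ and vanishes on the second summand. So Lemma 5 gives
$$R_iJ_l\Pi_0J_l^*R_i^*\preceq512n^{14}M\quad\text{for all }i,l. \tag{11}$$

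The operator $\bar Q=\frac1k\sum_lJ_lQJ_l^*$ satisfies $0\preceq\bar Q\preceq I$ and has trace $N/k$. Let $\mathcal V$ be its spectral subspace for eigenvalues at most $1/2$, and let $\Pi_{\mathcal V}$ be the projection onto $\mathcal V$. Then
$$\operatorname{codim}\mathcal V\le\frac{2N}k,\qquad \frac1k\sum_lJ_l\Pi_0J_l^*\succeq\tfrac12(I-\bar Q)\succeq\tfrac14\Pi_{\mathcal V}.$$
Averaging Eq. (11) over $l$ and summing over $i$, we obtain
$$P_{\mathcal V}=\sum_iR_i\Pi_{\mathcal V}R_i^*\preceq2048n^{15}M .$$
Only $N$ eigenvalues of $M$ exceed $2\epsilon$. So at most $N$ eigenvalues of $P_{\mathcal V}$ exceed $(2n)^{15}\epsilon$, and $\mathcal Z((2n)^{15}\epsilon)\le2N+N$. ∎

At infinite horizon, it is enough to use the subspaces $\theta H^2$, where $\theta$ is a finite Blaschke product. These correspond to the alternating direction implicit (ADI) iteration behind [8, 9, 10]. Define
$$\widehat{\mathcal Z}(\epsilon):=\min_\theta\big\{k\deg\theta+\operatorname{rank}_\epsilon\big(\theta(A)P\theta(A)^*\big)\big\}.$$

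**Corollary 9.** *Let $A$ be stable, $k\le n$ and $\epsilon>0$. Every $B$ with $k$ columns and $\|B\|\le1$ satisfies $\operatorname{rank}_\epsilon W\le\widehat{\mathcal Z}(\epsilon)$. A random input matrix satisfies, with probability at least $1-1/(2n)$,*
$$\operatorname{rank}_\epsilon W\ge\tfrac13\,\widehat{\mathcal Z}\big((2n)^{16}\|P\|\,\epsilon\big).$$

*Proof.* For $\mathcal V=\theta H^2$ we have $\operatorname{codim}\mathcal V=\deg\theta$ and $P_{\mathcal V}=\theta(A)P\theta(A)^*$. So $\mathcal Z\le\widehat{\mathcal Z}$, and by Theorem 8 it remains to show that $\widehat{\mathcal Z}(n\|P\|\epsilon)\le\mathcal Z(\epsilon)$ for every $\epsilon$.

Let $\mathcal V$ attain $\mathcal Z(\epsilon)$ and have codimension $d$. Let the orthonormal columns of $U$ span the eigenspaces of $P_{\mathcal V}$ with eigenvalues at most $\epsilon$. The map $\Gamma p=(U^*p(A)A^j)_{j\ge0}$ is a block Hankel operator on $H^2$, with the Frobenius norm on each block. For $p\in\mathcal V$,
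$$\|\Gamma p\|^2=\|U^*p(A)P^{1/2}\|_F^2\le n\|P\|\epsilon\,\|p\|^2 .$$
So the $(d+1)$st singular value of $\Gamma$ is at most $\sqrt{n\|P\|\epsilon}$.

The block Adamyan–Arov–Krein theorem [22, Chapter 4] provides a block Hankel operator $\Gamma'$ of rank at most $d$ for which $\|\Gamma-\Gamma'\|$ equals that singular value. The kernel of $\Gamma'$ is shift-invariant and has codimension at most $d$. It is therefore $\theta H^2$ for a Blaschke product $\theta$ of degree at most $d$. Hence
$$\|U^*\theta(A)P^{1/2}\|_F^2=\|(\Gamma-\Gamma')\theta\|^2\le n\|P\|\epsilon .$$
It follows that at most $\operatorname{rank}_\epsilon P_{\mathcal V}$ eigenvalues of $\theta(A)P\theta(A)^*$ exceed $n\|P\|\epsilon$. ∎

Thus, whenever $\|P\|$ is polynomial in $n$, the best ADI bound describes the slowest possible decay of the Gramian's eigenvalues up to these losses, even for defective $A$.

## 4. Conclusion

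For stable systems, the number of inputs needed for a given energy is an effective multiplicity, up to absolute constants. The optimal energy has an explicit exponent for many directed networks. For all systems and horizons, polynomial approximation describes the achievable Gramian spectrum.

Three questions remain open. First, Theorem 1 does not cover short horizons for matrices that are unstable or have very large transient growth. Theorem 8 applies there, but its factor of three in the index prevents it from locating the smallest eigenvalue. Second, Theorem 1 needs $E$ above a polynomial threshold, and we do not have a matching description for bounded $E$. Third, our input matrices are dense. Beyond Gaussian networks, we do not know which directed networks attain the exponent of Proposition 7 when each input must act on a single node.
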